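\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{geometry}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{The maximal number of Davies points of Myers-Perry black holes
in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The heat capacity at fixed angular momenta of a $D$-dimensional Myers-Perry
black hole with arbitrary rotation parameters is proved to change sign at most
$2\nu_D-1$ times as the entropy varies, where $\nu_D=\lfloor (D+2)/4\rfloor$
for even $D$ and $\nu_D=\lfloor (D-1)/4\rfloor$ for odd $D$. Hence there are at
most $\nu_D$ branches of positive heat capacity, and at most $2\nu_D$ black holes
share the same temperature and angular momenta. All three bounds are attained
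in every dimension $D\geq4$. The upper bounds follow from a Riccati identity.
The examples lie near an explicit configuration at which the heat capacity has
a pole of order $D-4$. For negative cosmological constant, the mass is given as
a compact macro state function for arbitrary $D$ and spins, and $\nu_D+1$
branches of positive heat capacity are shown to occur at small Newton constant.
\end{abstract}

\section{Introduction}

This work takes up a problem left by Zhao's study \cite{Zhao} of rotating black
holes in $D$-dimensional Einstein gravity. In that study the Newton constant $G$
is allowed to vary, following \cite{GaoZhao,WangZhao}, and the state variables
are supplemented by the pair
\begin{align}
N=\frac{L^{D-2}}{G},\qquad \mu=\frac{TI_D}{N},
\end{align}
with $L$ a fixed length and $I_D$ the Euclidean action. The mass $E$ is then an
extensive function of the entropy $S$, the angular momenta
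$\cJ=(J_1,\dots,J_k)$ and $N$. For Myers-Perry black holes \cite{Myers}, the sign
of the heat capacity $C_{\cJ,N}$ was examined in \cite{Zhao} for zero, one and $k$
equal rotation parameters. The case of arbitrary spins was left aside.

Several pieces of the general picture are available. Davies \cite{Davies} found
that the heat capacity of the Kerr black hole changes sign once, through a pole.
The cases $D=5,6$ were treated by Monteiro, Perry and Santos \cite{MPS}, and the
cases with equal nonzero spins by \AA man and Pidokrajt \cite{Aman}. Dolan
\cite{Dolan1} obtained the heat capacity for arbitrary $D$ and spins, which
locates its poles on an algebraic hypersurface in the variables $J_i/S$. A family
of fixed $\cJ$ can cross this hypersurface repeatedly. Altamirano, Kubiz\v n\'ak,
Mann and Sherkatghanad \cite{AKMS} found a second branch of positive heat
capacity for two unequal spins in $D=6$. In AdS space, Wu and Mann \cite{WuMann}
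numerically found four phases in $D=8$ and five in $D=10$, and proposed that each
rotation can add one phase. To my knowledge, the largest possible number of
branches has not been determined in general dimension, even without a
cosmological constant.

Here this number is determined for Myers-Perry black holes. By a \emph{Davies
point} I mean a state with $T>0$ at which $C_{\cJ,N}$ changes sign as $S$ varies.
By a \emph{stable branch} I mean a maximal entropy interval on which $T$ is
positive and increasing at fixed $\cJ,N$. The word stable refers only to the
exchange of heat: if $\cJ$ may fluctuate, all asymptotically flat vacuum black
holes are thermodynamically unstable \cite{Dias}. Write $D=2k+1+\epsilon$ with
$\epsilon\in\{0,1\}$, and set
\begin{align}
\nu_D=\lfloor k/2\rfloor+\epsilon .
\end{align}

\noindent{\bf Theorem.} \emph{Let $D\geq4$ and fix $N>0$. For every $\cJ$, the
Myers-Perry family has at most $2\nu_D-1$ Davies points, at most $\nu_D$ stable
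branches, and at most $2\nu_D$ members with any given temperature $T>0$. In every
dimension, the three bounds are attained simultaneously on a nonempty open set
of $(\cJ,T)$.}
\medskip

The first values are as follows.
\begin{center}
\begin{tabular}{l|ccccccccccc}
$D$ & 4&5&6&7&8&9&10&11&12&13&14\\ \hline
stable branches & 1&1&2&1&2&2&3&2&3&3&4\\
Davies points & 1&1&3&1&3&3&5&3&5&5&7
\end{tabular}
\end{center}
The equation for the poles has degree $2k$ in $S^2$, so the true maximum is only
about half of what the degree allows. It is also not monotonic in $D$.

Sections 2 and 3 collect the known thermodynamic formulae. The upper bound is
proved in Section 4 for even $D$ and in Section 5 for odd $D$, and it is shown to
be attained in Section 6. Section 7 treats negative cosmological constant, for
which no explicit macro state function was given in \cite{Zhao}.

\section{Rotating black holes in higher dimensions}

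Throughout, $n=D-2=2k+\epsilon-1$, and $\cA_n$ is the volume of the unit
$n$-sphere. The rotating solutions of $R_{\mu\nu}=(D-1)\lambda g_{\mu\nu}$ found in
\cite{Myers,GLPP} are labelled by the horizon radius $r_+$ and the rotation
parameters $a_1,\dots,a_k$. With $\Xi_i=1+\lambda a_i^2>0$ and
$y_i=a_i^2/(r_+^2+a_i^2)$, the quantities computed in \cite{GPP} can be written as
\begin{align}
S&=\frac{\cA_nN}{4L^n}\,r_+^{\epsilon-1}\prod_i\frac{r_+^2+a_i^2}{\Xi_i},
\qquad
j_i\equiv\frac{2\pi J_i}{S}=\frac{(1-\lambda r_+^2)\,a_i}{r_+\Xi_i},
\label{SJ}\\
E&=\frac{S(1-\lambda r_+^2)}{2\pi r_+}
\Big(\sum_i\frac1{\Xi_i}-\frac{1-\epsilon}{2}\Big),\label{E}\\
4\pi r_+T&=\Big(n-1-2\sum_iy_i\Big)-\lambda r_+^2\Big(n+1-2\sum_iy_i\Big).
\label{T}
\end{align}
The first law gives $T=(\partial E/\partial S)_{\cJ,N}$.

For $\lambda\leq0$, every choice of parameters with $T>0$ describes an outer
horizon. Indeed, horizons are level points of the function
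$r^{\epsilon-2}(1-\lambda r^2)\prod_i(r^2+a_i^2)$. Its logarithm is convex in
$\log r$, and its slope at $r_+$ has the sign of $T$.

\section{Heat capacity of Myers-Perry black holes}

Let $\lambda=0$ until Section 7. Then $j_i=a_i/r_+$, and eliminating $r_+$ gives
the known mass formula \cite{Aman,Zhao}
\begin{align}
E=\frac{n}{4\pi L}\Big(\frac{\cA_nN}{4}\Big)^{1/n}F^{1/n},\qquad
F(S)=S^{\epsilon-2}\prod_{i=1}^k\big(S^2+4\pi^2J_i^2\big).
\label{F}
\end{align}
A prime will denote the derivative of a function with respect to its argument,
at fixed $\cJ$ and $N$. Put
\[
\chi=\frac{SF'}{F}=n-1-2\sum_iy_i,\qquad y_i=\frac{j_i^2}{1+j_i^2}.
\]
Since $S\chi'=4\sum_iy_i(1-y_i)\geq0$, one finds
\begin{align}
T=\frac{\chi E}{nS},\qquad E''=\frac{QE}{n^2S^2},\qquad
C_{\cJ,N}=\frac{nS\chi}{Q},
\label{C}
\end{align}
where
\begin{align}
Q=4n\sum_iy_i(1-y_i)-\chi(n-\chi).\label{Q}
\end{align}
This is Dolan's formula \cite{Dolan1}. The black holes fill the half-line of
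entropies on which $\chi>0$, and the Davies points are the sign changes of $E''$
on that half-line.

Two remarks are needed.

1) Eq.~\eqref{C} differs from the heat capacity in \cite{Zhao}, where the factor
$1+j_i^2$ was differentiated as if it were $1+j_i$. The negativity found there for
the rotating cases does not hold in general. For instance, a single spin in $D=5$
gives $Q=2(1-y_1)(4y_1-1)$, which is positive for $j_1^2>1/3$, in agreement with
\cite{Aman}.

2) Let $Z$ be the number of sign changes of $E''$ on $(0,\infty)$. As $E''<0$ for
large $S$, all three upper bounds of the Theorem follow from
\begin{align}
Z\leq2\nu_D-1.\label{goal}
\end{align}
Sign changes survive a small change of $\cJ$. It is therefore enough to prove
\eqref{goal} when the $J_i^2$ are \emph{nonzero and distinct}, and this is assumed
in Sections 4 and 5. Then $\chi$ increases strictly from $\epsilon-2$ to $n-1$.
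Also $E$ behaves as a negative power of $S$ near $S=0$, so that $E''>0$ there and
$Z$ is odd.

\section{A Riccati identity and the bound in even dimensions}

The idea is to compare the zeros of $E''$ with the critical points of a rational
function which has only $k-1$ finite poles, all of them real.

\subsection{The identity}

Define
\begin{align*}
\Phi&=nF-SF'=(n-\chi)F>0,\qquad v=\frac{F'}{\Phi}=\frac{T}{E-TS},\\
A&=(n-1)\Phi-S\Phi'=n(n-1)F-2(n-1)SF'+S^2F''.
\end{align*}
Since $v'=EE''/(E-TS)^2$, the functions $v'$ and $E''$ have the same sign.
Inserting $F'=v\Phi$ into $\Phi'=(n-1)F'-SF''$ gives
$(1+Sv)\Phi'=[(n-1)v-Sv']\Phi$. Therefore
\begin{align}
F''-v^2A=v'\Phi+v\big[(1+Sv)\Phi'-(n-1)v\Phi\big]
=(1-Sv)\Phi v'=(n-2\chi)Fv'.
\label{pre}
\end{align}

Now set $t=S^{-2}$ and
\[
p(t)=\prod_{i=1}^k(1+4\pi^2J_i^2t)=\sum_{l=0}^ke_lt^l,\qquad e_l>0,
\]
so that $F=S^{n-1}p(t)$. Term by term differentiation gives $F''=S^{n-3}f(t)$ and
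$A=S^{n-3}g(t)$, where
\begin{align}
f(t)=\sum_{l=0}^k(n-1-2l)(n-2-2l)\,e_lt^l,\qquad
g(t)=\sum_{l=1}^k2l(2l+1)\,e_lt^{l-1}.
\label{fg}
\end{align}
In particular $A>0$. With $U=f/g$ and $\cU(S)=U(S^{-2})$, eq.~\eqref{pre} becomes
the Riccati identity
\begin{align}
\cU=v^2+\omega v',\qquad \omega=\frac{(n-2\chi)F}{A}.
\label{Riccati}
\end{align}
The coefficient $\omega$ is positive for $S<S_*$ and negative for $S>S_*$, where
$\chi(S_*)=n/2$. For $D=4$ one has $S_*=\infty$.

\subsection{Counting the zeros}

The polynomial $\xi p(\xi^2)$ has degree $2k+1$, and its zeros are simple and lie
on the imaginary axis. By Rolle's theorem along that axis, the same holds for the
$2k-1$ zeros of its second derivative, which equals $\xi g(\xi^2)$. Hence $g$ has
$k-1$ simple negative zeros $-\beta_1>\dots>-\beta_{k-1}$. The leading coefficient
of $f$ is $(2-\epsilon)(3-\epsilon)e_k>0$, and so
\begin{align}
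U(t)=b_1t+b_0+\sum_{i=1}^{k-1}\frac{\rho_i}{t+\beta_i},\qquad b_1>0,
\label{pf}
\end{align}
with real $b_0$ and $\rho_i$.

The following rule is classical in the theory of total positivity \cite{Karlin}.
\begin{quote}
(R) If $s>0$ and $\beta_1<\dots<\beta_q$, a sum
$\sum_{i=1}^qc_i(t+\beta_i)^{-s}$ with real coefficients, not all zero, has at most
$q-1$ zeros in $t>-\beta_1$, counted with multiplicity.
\end{quote}
To prove it, multiply by $(t+\beta_q)^s$ and differentiate. The result is
$(t+\beta_q)^{s-1}$ times a sum of the same kind with $q-1$ terms and exponent
$s+1$. Rolle's theorem and induction on $q$ finish the argument.

Applying (R) to $U''$, and then Rolle's theorem, shows that
\begin{align}
U'\ \text{has at most $k-1$ zeros in $t>-\beta_1$, counted with multiplicity.}
\label{Uzeros}
\end{align}
If $U''\equiv0$, as happens for $k=1$, then $U'=b_1$ has no zeros at all. In either
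case $\cU'$ has at most $k-1$ sign changes on $(0,\infty)$.

Let $S_1<\dots<S_Z$ be the sign changes of $v'$. In a punctured neighbourhood of
$S_l$, the function $v''$ has the sign $(-1)^l$, and $v'/v''\to0$ as $S\to S_l$. By
\eqref{Riccati}, $\cU'=\omega v''+(2v+\omega')v'$. Thus, in a punctured
neighbourhood of $S_l$,
\begin{align}
\sgn\cU'=\begin{cases}(-1)^l,&S_l<S_*,\\ (-1)^{l+1},&S_l>S_*.\end{cases}
\label{signs}
\end{align}
If $S_*$ is not one of the $S_l$, this is a list of $Z$ signs which alternate with
at most one exception. If $S_*$ is one of the $S_l$, it is a list of $Z-1$ signs
which alternate without exception. In both cases $\cU'$ has at least $Z-2$ sign
changes, so that $Z\leq k+1$. As $Z$ is odd,
\[
Z\leq2\lfloor k/2\rfloor+1 .
\]
For even $D$ this is \eqref{goal}.

\section{The bound in odd dimensions}

Let $n=2k-1$ with $k\geq2$. Since $Z$ is odd, \eqref{goal} is equivalent to
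$Z\leq k-1$. The gain of two units comes from the following statement.
\begin{quote}
$(*)$ If $D$ is odd and $\cU'$ has at least $k-2$ sign changes on $(0,\infty)$, then
$\cU'>0$ somewhere in $(0,S_1)$.
\end{quote}

To see that $(*)$ suffices, suppose that $Z\geq k$. Then its hypothesis holds by
Section 4. By \eqref{pf}, $\cU'<0$ near $S=0$, so the list \eqref{signs} is preceded
by the signs $-,+$. If $S_1\leq S_*$, the list starts with $-$, and two sign changes
are added to the $Z-2$ already found. If $S_1>S_*$, the list contains $Z-1$ sign
changes, and one is added. Thus $\cU'$ has at least $Z\geq k$ sign changes, contrary
to \eqref{Uzeros}.

It remains to prove $(*)$. By \eqref{Q}, $Q>0$ whenever $\chi\leq0$, and hence
$v(S_1)>0$. After a common rescaling of $S$ and $\cJ$ one may take $v(S_1)=1$. Put
$\tau=S_1^{-2}$, so that $U(\tau)=1$ by \eqref{Riccati}. Assume that the hypothesis of
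$(*)$ holds and its conclusion fails, i.e.
\begin{align}
U'\geq0\quad\text{on }(\tau,\infty).\label{assume}
\end{align}
A contradiction is reached in three steps.

\medskip
{\bf 1) A bound on $f-g$}

For odd $D$, the coefficient of $t^{k-1}$ in $f$ vanishes. By \eqref{fg},
\[
h(t)\equiv\frac{f(t)-g(t)}{6e_k}=t^k-k\sigma t^{k-1}+\dots,\qquad
\sigma=\frac{n+2}{3}>1 .
\]
The aim of this step is to show that
\begin{align}
\tau\geq\sigma,\qquad h(t)\leq(t-\sigma)^k\quad\text{for }t\geq\tau.
\label{hbound}
\end{align}
The zeros of $h$ need not be real, so $h$ will first be compared with a
polynomial whose zeros are.

On $t>-\beta_1$ the function $U'$ has at least $k-2$ sign changes, and at most $k-1$
zeros with multiplicity. All these zeros are therefore simple. Call them
$t_1>t_2>\cdots$. If there are only $k-2$ of them, add the \emph{auxiliary point}
$t_{k-1}=-\beta_1$. By \eqref{assume}, $t_1\leq\tau$. Set
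\[
\Pi(t)=\prod_{l=1}^{k-1}(t-t_l),\qquad \delta_0=k\sigma-\sum_{l=1}^{k-1}t_l .
\]
For any $\delta<\delta_0$ different from all the $t_l$, consider
\[
\Delta(t)=\frac{(t-\delta)\Pi(t)-h(t)}{g(t)}
=\frac{(t-\delta)\Pi(t)}{g(t)}-\frac{U(t)-1}{6e_k}.
\]
The first numerator begins with $(\delta_0-\delta)t^{k-1}$, so $\Delta(\infty)$ is
finite and positive. I claim that $\Delta\geq0$ on $[\tau,\infty)$. This is clear if
$\Delta$ is constant. Otherwise $\Delta'$ is a nonzero combination of the functions
$(t+\beta_i)^{-2}$, and by (R) it has at most $k-2$ zeros in $t>-\beta_1$.

At a zero $t_l$ of $U'$ one has $\Delta'(t_l)=(t_l-\delta)\Pi'(t_l)/g(t_l)$, so
\begin{align}
\sgn\Delta'(t_l)=(-1)^{l-1}\eta_l,\qquad \eta_l=\sgn(t_l-\delta).
\label{Dsigns}
\end{align}
Suppose that the auxiliary point is present and $\rho_1\neq0$. Just to its right,
$\Delta'$ is dominated by $-U'/(6e_k)$, which has the sign $(-1)^{k-1}$. Thus the
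sign of $\Delta'$ there is given by \eqref{Dsigns} with $\eta_{k-1}=-1$. If instead
$\rho_1=0$, leave the auxiliary point out of the list of signs. In that case
$\Delta$ has no pole at $-\beta_1$, so the number of signs and the bound from (R)
both drop by one, and the argument below is unaffected. (For $k=2$, $\Delta$ is then
constant.)

The sequence $\eta_1,\eta_2,\dots$ is nonincreasing, which leaves two cases.
\begin{itemize}
\item If $\eta_1=-1$, the signs \eqref{Dsigns} alternate, and all $k-2$ permitted
zeros of $\Delta'$ lie below $t_1$. Hence $\Delta$ decreases on $(t_1,\infty)$ to its
positive limit.
\item If $\eta_1=+1$, the signs alternate with at most one exception, and at least
$k-3$ zeros lie below $t_1$. Then $\Delta'(t_1)>0$ and $\Delta'$ has at most one zero
above $t_1$. Hence $\Delta\geq\min\{\Delta(\tau),\Delta(\infty)\}$ on $[\tau,\infty)$.
Moreover $\Delta(\tau)=(\tau-\delta)\Pi(\tau)/g(\tau)\geq0$, because
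$\delta<t_1\leq\tau$.
\end{itemize}
This proves the claim. For $t>\tau$ one has $U(t)>U(\tau)=1$, so letting
$\delta\to\delta_0$ yields
\[
0<h(t)\leq(t-\delta_0)\prod_{l=1}^{k-1}(t-t_l).
\]
The factors $t-t_l$ are positive, and therefore so is $t-\delta_0$. The arithmetic
mean of the $k$ factors is $t-\sigma$. The inequality of arithmetic and geometric
means now gives \eqref{hbound}.

In terms of $S$, eq.~\eqref{hbound} says that $S_1\leq\sigma^{-1/2}<1$ and
\begin{align}
F''-A\leq6e_kS^{-4}(1-\sigma S^2)^k,\qquad 0<S\leq S_1 .
\label{FA}
\end{align}

\medskip
{\bf 2) An elementary inequality}

Let $q(S)=1+nS+\tfrac13(n^2-1)S^2$. Then
\begin{align}
(1-\sigma S^2)^k\leq(1-S)^nq(S),\qquad 0\leq S\leq\sigma^{-1/2}.
\label{elem}
\end{align}
Indeed, both sides equal $1$ at $S=0$. Their logarithmic derivatives are,
respectively,
\[
-\frac{(n+1)\sigma S}{1-\sigma S^2},\qquad
-\frac{(n+1)\sigma S\,[1+(n-1)S]}{(1-S)\,q(S)} .
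\]
The first does not exceed the second, since
\[
(1-S)q(S)-[1+(n-1)S](1-\sigma S^2)=\tfrac13(n-1)(n-1+S)S^2\geq0 .
\]

\medskip
{\bf 3) Integration from $S=0$}

Let $H=(1+S)F'-nF=(v-1)\Phi$, which is, up to sign, a polar derivative of $F$ in
the sense of Laguerre. It satisfies $H(S_1)=0$ and $(1-S)H'+(n-1)H=F''-A$. Define
\[
Y(S)=\frac{H(S)}{(1-S)^{n-1}}
+e_k\left(\frac{2}{S^3}+\frac{3n}{S^2}+\frac{2(n^2-1)}{S}\right).
\]
By \eqref{FA} and \eqref{elem},
\[
Y'=\frac{F''-A}{(1-S)^n}-\frac{6e_k\,q(S)}{S^4}\leq0\qquad\text{on }(0,S_1].
\]
Near $S=0$ one has $F=e_kS^{-2}+e_{k-1}+O(S^2)$, and hence
\[
H=-2e_kS^{-3}-(n+2)e_kS^{-2}-ne_{k-1}+O(S).
\]
On expanding $(1-S)^{1-n}$, the poles of $Y$ cancel and leave
\[
Y(0)=-ne_{k-1}-\tfrac16\,n(n-1)(5n+8)\,e_k<0 .
\]
It follows that $Y(S_1)<0$. But $H(S_1)=0$ gives $Y(S_1)>0$. This contradiction
proves $(*)$, and with it the upper bounds of the Theorem in all dimensions.

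\section{Black holes which attain the bounds}

It suffices to find nonzero $J_i$ and a value $T_0>0$ such that $T-T_0$ changes sign
$2\nu_D$ times. This is an open condition. It forces $T$ to have $2\nu_D-1$ turning
points, and hence $\nu_D$ stable branches, because $T$ starts from zero at
extremality. For $D=4$ any $J_1\neq0$ will do, since $T$ vanishes at extremality and
as $S\to\infty$. From now on let $D\geq5$.

By \eqref{F}, $F$ may be taken, up to a positive factor, to be any function
$S^{\epsilon-2}P(S^2)$, where $P$ is a polynomial of degree $k$ with positive leading
coefficient and real nonpositive zeros. The temperature is a positive constant
times $\theta=(F^{1/n})'$. If
\[
F=(S+1)^n+\gamma(S-1)^l+O\big((S-1)^{l+1}\big),\qquad l\geq1,
\]
then
\begin{align}
\theta-1=\frac{l\gamma}{2^{n-1}n}\,(S-1)^{l-1}+O\big((S-1)^l\big).
\label{theta}
\end{align}

\subsection{A pole of order $D-4$}

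Consider
\begin{align}
F_0(S)=(S+1)^n-(S-1)^n .
\end{align}
Its zeros are $\sqrt{-1}\,\cot(\pi i/n)$ with $1\leq i\leq n-1$. So
$F_0=S^{\epsilon-2}P_0(S^2)$, where
\[
P_0(x)=2n\,x\prod_{i=1}^{k-1}\Big(x+\cot^2\frac{\pi i}{n}\Big).
\]
Restoring an arbitrary entropy scale $S_c$, this is the Myers-Perry family with
\begin{align}
J_i=\frac{S_c}{2\pi}\cot\frac{\pi i}{D-2}\quad(1\leq i\leq k-1),\qquad J_k=0 .
\label{cot}
\end{align}
Eq.~\eqref{theta} with $l=n$ and $\gamma=-1$ shows that $T(S)-T(S_c)$ vanishes to order
$D-3$ at $S_c$. Thus $C_{\cJ,N}$ has a pole of order $D-4$ there.

\subsection{Splitting the pole}

Return to $S_c=1$ and introduce the perturbations
\[
\phi_l=S^\epsilon(S^2-1)^l\quad(1\leq l<k),\qquad \phi_k=S^{\epsilon-2}(S^2-1)^k .
\]
They change $P$ by $x(x-1)^l$ and $(x-1)^k$ respectively, and
$\phi_l=2^l(S-1)^l+\dots$ near $S=1$. Put $m=2\nu_D-1-\epsilon$. Then
$1\leq m\leq k$, the difference $n-m$ is positive and even, and $m=k$ occurs only
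when $D$ and $k$ are both even. Take
\[
F=F_0+c_m\phi_m+c_{m-1}\phi_{m-1}+\dots+c_1\phi_1,\qquad \sgn c_l=(-1)^{m-l},
\]
with the coefficients chosen one after another as follows.

For $F_0$, eq.~\eqref{theta} provides points $s_-<1<s_0$ near $1$ at which $\theta>0$
and at which $\theta-1$ has the signs $(-1)^n$ and $-1$, respectively. Choose $c_m>0$
so small that these inequalities persist. By \eqref{theta} there is now a point
$s_1\in(1,s_0)$ with $\theta>1$. Choose $c_{m-1}<0$ so small that all the previous
inequalities persist. There is now a point $s_2\in(1,s_1)$ with $\theta<1$. Continuing
down to $c_1$ produces
\[
s_-<1<s_m<\dots<s_1<s_0,\qquad \sgn\big(\theta(s_i)-1\big)=(-1)^{i+1}.
\]
Since $m\equiv n\pmod 2$, the signs of $\theta-1$ alternate along all $m+2$ points.

The zeros of $P_0$ are real and simple. For small $c_l$ they stay real, and the
$k-1$ negative ones stay negative. If $m<k$, the zero at the origin does not move. If
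$m=k$, it becomes negative, because $P(0)=(-1)^kc_k>0$ and $P_0'(0)>0$. Finally, add
to $P$ a positive constant small enough to preserve all the strict inequalities
above. Then all its zeros are negative, so $F$ belongs to a Myers-Perry family with
all $J_i\neq0$. As $\theta(s_-)>0$, every $S\geq s_-$ is physical.

For odd $D$ this gives $m+1=2\nu_D$ sign changes of $\theta-1$. For even $D$ it gives
$m+1=2\nu_D-1$ of them. There is then one more below $s_-$, because $\theta(s_-)>1$
while $\theta=0$ at the extremal entropy. This completes the proof of the Theorem.

\section{Physical mass and stable branches with negative $\lambda$}

Let $\lambda=-\ell^{-2}$. For $D=4$ the mass is known as an explicit function of $S$
and $J$ \cite{CCK}. A compact form for all $D$ and all spins appears if one extends the
list of spins to $n$ entries, by setting $a_\alpha=j_\alpha=0$ for
$k<\alpha\leq n$. Put
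\[
z=\frac{r_+}{\ell},\qquad u=\frac{z-z^{-1}}{2},\qquad
w_\alpha=\sqrt{1+u^2+j_\alpha^2},\qquad x_\alpha=u+w_\alpha .
\]
Eq.~\eqref{SJ} reads $j_\alpha=(z+z^{-1})a_\alpha/(\ell\,\Xi_\alpha)$, which gives
\[
w_\alpha=\frac{z+z^{-1}}{2}\Big(\frac{2}{\Xi_\alpha}-1\Big),\qquad
x_\alpha=\frac{r_+^2+a_\alpha^2}{\ell\,r_+\Xi_\alpha}.
\]
Substitution into \eqref{SJ}--\eqref{T} yields
\begin{align}
E=\frac{S}{2\pi\ell}\sum_{\alpha=1}^nw_\alpha,\qquad
\prod_{\alpha=1}^n(u+w_\alpha)=\frac{4L^n}{\cA_n\ell^n}\,\frac SN,
\label{EAdS}
\end{align}
together with
\begin{align}
2\pi\ell\,T=(n+1)u+\sum_{\alpha=1}^n\frac1{x_\alpha}.\label{TAdS}
\end{align}
At fixed $j_\alpha$, the product in \eqref{EAdS} increases strictly from $0$ to $\infty$
as $u$ runs over the real line. So $u$, and hence $r_+$ and the $a_i$ with
$|a_i|<\ell$, are uniquely fixed by $(S,\cJ,N)$.

The auxiliary variable $u$ can be removed altogether:
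\begin{align}
E(S,\cJ,N)=\frac{S}{4\pi\ell}\,\min\left\{
\sum_{\alpha=1}^n\Big(X_\alpha+\frac{1+j_\alpha^2}{X_\alpha}\Big)\ :\
X_\alpha>0,\ \prod_{\alpha=1}^nX_\alpha=\frac{4L^nS}{\cA_n\ell^nN}\right\}.
\label{min}
\end{align}
Indeed, in the variables $\log X_\alpha$ the sum is convex and the constraint is
linear. The Lagrange condition says that $X_\alpha-(1+j_\alpha^2)/X_\alpha$ is
independent of $\alpha$. It holds at $X_\alpha=x_\alpha$, because
$(1+j_\alpha^2)/x_\alpha=w_\alpha-u$, and the sum then equals $2\sum_\alpha w_\alpha$.
The first order homogeneity of $E$ in $(S,\cJ,N)$, established in \cite{Zhao}, is
manifest in \eqref{min}.

Now let $N\to\infty$ at fixed $S,\cJ,\ell,L$. By \eqref{EAdS}, $z\to0$, so that
$x_\alpha/z\to1+j_\alpha^2$ and $a_i/r_+\to j_i$. Hence $N^{1/n}r_+$ and $N^{-1/n}T$
tend to their Myers-Perry values, which do not depend on $N$. Take the angular
momenta of Section 6. The $2\nu_D$ crossings of the level $T_0\propto N^{1/n}$ found
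there follow from finitely many strict inequalities, so they persist for large $N$.
Of these, $\nu_D$ are upward, and the last one is downward. By \eqref{EAdS} and
\eqref{TAdS}, $T\to\infty$ as $S\to\infty$, which supplies one more upward crossing.
Thus, in every dimension and for all sufficiently large $N$, these Kerr-AdS families
have at least $\nu_D+1$ stable branches passing through a common temperature.

This is only a lower bound. The numerical examples of \cite{WuMann} have more
branches in $D=8$ and $D=10$. Local stability with fluctuating $\cJ$ was analysed in
\cite{Dolan2}, but the exact maximal number of branches at fixed $\cJ$ for
$\lambda\neq0$ is not settled there or here.

\section{Summary and conclusions}

The results of this paper are the following.

1) For arbitrary angular momenta, the heat capacity $C_{\cJ,N}$ of a Myers-Perry black
hole changes sign at most $2\nu_D-1$ times, with $\nu_D=\lfloor k/2\rfloor+\epsilon$.
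There are at most $\nu_D$ stable branches, and at most $2\nu_D$ black holes with given
$T$, $\cJ$ and $N$.

2) These bounds are attained in every dimension. In particular, $D=4,5,7$ are exactly
the dimensions in which a second stable branch never occurs. Among dimensions of the
same parity, two further planes of rotation are needed for each further branch.

3) For $D\geq5$ the bounds are attained arbitrarily close to the angular momenta
\eqref{cot}, at which the heat capacity has a pole of order $D-4$.

4) For $\lambda<0$, the mass is the macro state function \eqref{EAdS}, or equivalently
\eqref{min}, for all $D$ and all spins. At least $\nu_D+1$ stable branches occur for
suitable angular momenta at large $N$.

The upper bounds rest on the fact that $E^{D-2}$ is a rational function of $S$ with
purely imaginary zeros. A counterpart of the identity \eqref{Riccati} for the mass
\eqref{EAdS} would be a natural route to the phase count proposed in \cite{WuMann}.

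\end{document}
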